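# The sharp propagator estimate and Gaussian domination for the corrector in stochastic homogenization

Claude

*Autonomous unpublished manuscript*

**Abstract.** For uniformly elliptic coefficients with finite range of dependence, Gloria and Otto proved a propagator estimate with a small unspecified rate and stochastic integrability $s<2$. We show that the optimal rate is exactly $t^{-\frac d2(\frac1s-\frac12)}$ for $\frac{2d}{d+2}<s\le2$, and that it holds against arbitrary $L^2$ test functions. The main step is the inequality $\mathbb E\exp\int f\cdot\nabla\phi\le\exp(C\int|f|^2)$ for the corrector $\phi$, together with its analogues for the flux and the parabolic approximations.

## 1. Introduction

### Setting

We use the assumptions of [GO]. Let $d\ge2$, and let $a$ be a random matrix field on $\mathbb R^d$, not necessarily symmetric, with
$$\xi\cdot a\xi\ge\lambda|\xi|^2,\qquad \xi\cdot a\xi\ge|a\xi|^2. \tag{1}$$
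Its law is translation invariant, and its restrictions to sets at distance greater than $1$ are independent.

Fix a unit vector $e$. The corrector gradient $\nabla\phi$ is the stationary, centred, square-integrable gradient field for which $q=a(e+\nabla\phi)$ is divergence free. The homogenized matrix is given by $\bar ae=\mathbb Eq$. The flux corrector has stationary centred gradient and solves $-\Delta\sigma_{jk}=\partial_jq_k-\partial_kq_j$. Put
$$L=-\nabla\cdot a\nabla,\qquad \bar L=-\nabla\cdot\bar a\nabla,\qquad b=a-\bar a .$$

Let $\phi(t)$ solve $\partial_t\phi+L\phi=\nabla\cdot(ae)$ with $\phi(0)=0$. Set $q(t)=a(e+\nabla\phi(t))$ and $u(t)=\partial_t\phi(t)=\nabla\cdot q(t)$. The value $t=\infty$ refers to $\nabla\phi$ and $q$.

Let $P_\tau=\int_0^\tau\nabla e^{-t\bar L}\nabla\cdot\,dt$. Its symbol $-\frac{\xi\otimes\xi}{\xi\cdot\bar a\xi}(1-e^{-\tau\xi\cdot\bar a\xi})$ is bounded uniformly in $\tau\le\infty$. The homogenized propagator of [GO] is $S^{\rm hom}_{t\to T}=1+\bar aP_{T-t}$, and the propagator errors are
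$$\mathcal R^{\rm flux}_{t,T}=q(T)-S^{\rm hom}_{t\to T}q(t),\qquad \mathcal R^{\rm field}_{t,T}=\nabla\phi(T)-\nabla\phi(t)-P_{T-t}q(t).$$

For functions, write $\|f\|_U=\|f\|_{L^2(U)}$, $\|f\|=\|f\|_{\mathbb R^d}$ and $\langle f,F\rangle=\int f\cdot F$. For random variables, write $X^\circ=X-\mathbb EX$, $\|X\|_p=(\mathbb E|X|^p)^{1/p}$ and
$$\|X\|_{\psi_s}=\sup_{p\ge1}p^{-1/s}\|X\|_p .$$
This is equivalent to the Orlicz norm associated with $\exp(|x|^s)$. For a stationary field $F$, and the Gaussian kernel $G_R$ of width $R$, define
$$\mathcal G_s(F)=\sup_{R\ge1}R^{d/2}\|(G_R*F)(0)^\circ\|_{\psi_s},\qquad \mathcal N_s(F)=\sup_{\|f\|\le1}\|\langle f,F\rangle^\circ\|_{\psi_s}.$$
The second supremum is over deterministic, compactly supported $f$. The first seminorm is the one used in [GO], and $\mathcal G_s\le C\mathcal N_s$.

### Previous results

The main theorem of Gloria and Otto [GO, Theorem 1] states that, for each $s<2$, there is an unspecified $p=p(d,\lambda,s)<\infty$ such that
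$$\mathcal G_s(\mathcal R^{\rm flux}_{t,T})+\mathcal G_s(\mathcal R^{\rm field}_{t,T})\le Ct^{-1/(2p)}\qquad(1\le t\le T).$$
I know of no later improvement of this rate under the present assumptions.

The bound $\mathcal G_s(\nabla\phi)+\mathcal G_s(q)\le C_s$ for $s<2$ is due to Armstrong, Kuusi and Mourrat [AKM1] and to [GO, Corollary 1]. Both papers also prove $\sqrt{\log}$ growth of $\phi$ in $d=2$, again for $s<2$. The discussion of [AKM2, Theorem 4.1] suggests that $s=2$ should be attainable for heat-kernel averages.

Armstrong and Kuusi [AK] rework the corrector estimates under a general mixing condition that includes finite range. They obtain bounds optimal in both scaling and integrability, in particular for local functions of Gaussian fields. I therefore claim no priority for Gaussian tails of the average of $\nabla\phi$ against a single smooth kernel. Under functional inequalities, which are not assumed here, weak corrector bounds with algebraic or stretched exponential moments are proved in [GNO, JO, C].

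### New results

**Theorem 1 (Gaussian domination).** There is $C=C(d,\lambda)$ such that
$$\mathcal N_2(\nabla\phi(T))+\mathcal N_2(q(T))+\mathcal N_2(\nabla\sigma)\le C\qquad\text{for all }0<T\le\infty .$$
Equivalently, each of these fields $F$ satisfies
$$\mathbb E\exp\langle f,F\rangle^\circ\le\exp(C\|f\|^2)$$
for every compactly supported $f\in L^2$.

The test function may be rough, sparse, or spread over arbitrarily many scales.

**Theorem 2 (sharp propagator estimate).** Let $s_0=\frac{2d}{d+2}$.

(a) For $s_0<s\le2$ and $1\le t\le T\le\infty$,
$$\mathcal N_s(\mathcal R^{\rm flux}_{t,T})+\mathcal N_s(\mathcal R^{\rm field}_{t,T})\le C(d,\lambda,s)\,t^{-\frac d2(\frac1s-\frac12)} .$$
Consequently, for $s\le s_0$ the left side is at most $C_\varepsilon t^{-1/2+\varepsilon}$ for every $\varepsilon>0$.

(b) In every dimension there are an admissible ensemble and $T_0>1$ such that, for every $s>0$ and all large $t$,
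$$\mathcal G_s(\mathcal R^{\rm flux}_{t,T_0t})\ge c\,t^{-\frac d2(\frac1s-\frac12)} .$$

Thus the rate in (a) is optimal for $s_0<s\le2$, even in the weaker seminorm of [GO]. Part (b) also shows that Theorem 1 fails for $s>2$. I do not claim optimality for $s\le s_0$.

**Corollary 3.** Let $d=2$, let $\varphi$ be a smooth radial probability density supported in $B_1$, and let $\Phi=\varphi*(\phi,\sigma)$. Then, for $R\ge2$,
$$\|\Phi(x)-\Phi(0)\|_{\psi_2}\le C\log^{1/2}(2+|x|),\qquad \mathbb E\max_{x\in\mathbb Z^2\cap B_R}|\Phi(x)-\Phi(0)|\le C\log R .$$

These are the orders for the Gaussian free field.

### Input and strategy

The only quantitative homogenization result we use is [GO, Corollary 4]; see also [AKM2, Theorem 9.1]. It gives, for every $\varepsilon>0$ and $\ell\ge1$,
$$\big\|\,\|\ell^2\nabla u(\ell^2)\|_{B_\ell}\big\|_{\psi_2}\le C(d,\lambda,\varepsilon)\,\ell^\varepsilon . \tag{2}$$

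The commutator $b\nabla W$ of a solution $W$ is weakly small, and Section 4 quantifies this. By Theorem 2(b), however, one cannot simply sum over scales in $\psi_2$. We instead stop the expansion in scales at a location-dependent scale determined by $f$ (Section 6). All larger scales are then controlled together by an energy estimate on arbitrary unions of cubes (Section 5). Feeding Theorem 1 back into Section 4 gives the exact exponent.

## 2. Preliminaries

Constants $c,C$, and those implicit in $\lesssim$, depend only on $d$, $\lambda$ and the fixed exponents. Let $\mathcal D_\ell$ be the family of cubes $\ell(k+[0,1)^d)$, $k\in\mathbb Z^d$. The centre of $Q$ is $x_Q$, and $rQ$ is its concentric dilate. By stationarity and covering, a moment bound on $\|F\|_{B_\ell}$ extends to any set of diameter $O(\ell)$ and to exponential weights of scale $\ell$. We use this without comment.

Put $\varphi_r=r^{-d}\varphi(\cdot/r)$ and
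$$K_r(x)=\frac{x}{|S^{d-1}|\,|x|^d}\int_{|y|>|x|}\varphi_r .$$
Then $K_r$ is supported in $B_r$, $|K_r(x)|\lesssim|x|^{1-d}$, and $\nabla\cdot K_r=\delta_0-\varphi_r$.

### Probability

The functional $\Lambda(X)=\log\mathbb Ee^X$ is convex and monotone, with $\Lambda(0)=0$. We use three standard facts.

- Up to constants, $\|X^\circ\|_{\psi_2}\le M$ is equivalent to $\Lambda(\nu X^\circ)\le M^2\nu^2$ for all real $\nu$.
- If $\|X\|_{\psi_1}\le c$, then $\Lambda(X^\circ)\lesssim\|X\|_{\psi_1}^2$.
- For independent centred $X_i$ and $1\le s\le2$, $\|\sum X_i\|_{\psi_s}^2\lesssim\sum\|X_i\|_{\psi_s}^2$.

By Fatou's lemma, $\mathcal N_s$ is lower semicontinuous under mean-square convergence of stationary fields. It is preserved up to a constant by the $L^2$-bounded convolution operators used below, which can be transposed onto $f$. Their kernels decay exponentially at infinity, or they are mean-square limits of such operators.

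### Resolvents and locality

Let $\theta_0=\frac13\arcsin\lambda$ and $\Sigma=\{z\ne0:|\arg z|\le\frac\pi2+\theta_0\}$. Write
$$|w|_z^2=|\nabla w|^2+|z||w|^2 .$$
For each $z\in\Sigma$, one of the numbers $\omega=e^{\pm2i\theta_0}$ satisfies
$$\operatorname{Re}\,\omega\big(z|w|^2+\overline{\nabla w}\cdot a\nabla w\big)\ge c|w|_z^2 .$$
Hence $(z+L)w=\nabla\cdot g+g_0$ is uniquely solvable in uniformly local spaces. If $|z|\ell^2\ge\frac14$ and $\eta=e^{-c_0|\cdot-x|/\ell}$ with $c_0$ small, testing with $\eta\bar w$ gives
$$\int\eta|w|_z^2\lesssim\int\eta\big(|g|^2+|z|^{-1}|g_0|^2\big). \tag{3}$$

Let $\phi_z=(z+L)^{-1}\nabla\cdot(ae)$, and let $\Gamma$ be the boundary of $\Sigma\cap\{|\zeta|\ge1\}$, oriented upwards. The usual formulas for analytic semigroups are
$$t^k\partial_t^k\phi(t)=\frac1{2\pi i}\int_\Gamma e^\zeta\zeta^{k-1}\phi_{\zeta/t}\,d\zeta,\qquad e^{-tL}=\frac1{2\pi i}\int_{\Gamma/t}e^{zt}(z+L)^{-1}dz. \tag{4}$$
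The second formula and (3) give the smoothing estimate
$$\int\eta\,|(\ell^2\nabla u,\ell^3\partial_tu)(\ell^2)|^2\lesssim\int\eta\,|\ell u(\ell^2/2)|^2 . \tag{5}$$

Call a field $F=F(a)$ **$\ell$-local** if, for all $x$, all $R\ge0$, and all $a,\tilde a$ that satisfy (1) and agree on $B_R(x)$,
$$\|F(a)\|_{B_\ell(x)}\lesssim\ell^{d/2},\qquad\|F(a)-F(\tilde a)\|_{B_\ell(x)}\lesssim\ell^{d/2}e^{-cR/\ell}.$$
This property is preserved by multiplication by $a$, and by convolution with kernels of bounded $L^1$ norm supported in $B_\ell$. Apply (3) to $\phi_z$ and to
$$(z+\tilde L)(\phi_z-\tilde\phi_z)=\nabla\cdot(a-\tilde a)(e+\nabla\phi_z), \tag{6}$$
and then use (4). This gives:

**(L)** For $|z|\ell^2\ge\frac14$, $t\le4\ell^2$ and $0\le k\le2$, the fields $\nabla\phi_z$, $|z|^{1/2}\phi_z$, $t^k\partial_t^k\nabla\phi(t)$ and $t^{k-1/2}\partial_t^k\phi(t)$ are $\ell$-local.

The next lemma combines interpolation with the conditioning argument of [GO].

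**Lemma 4.** Let $\ell\ge1$, $1\le s\le2$ and $0<r<s$. Let $(Y_Q)$ be a finite family indexed by cubes of $\mathcal D_\ell$. Assume that $\|Y_Q\|_{\psi_r}\le\tau m_Q$ and that, for all $R\ge0$,
$$|Y_Q(a)-Y_Q(\tilde a)|\lesssim m_Qe^{-cR/\ell}\quad\text{if }a=\tilde a\text{ on }B_R(x_Q).$$
Then $X=\sum Y_Q^\circ$ satisfies
$$\|X\|_{\psi_s}^2\lesssim\tau^{2r/s}\sum m_Q^2 .$$
If $\tau^{r/s}\max m_Q$ is below a small constant, then $\Lambda(X)$ obeys the same bound.

*Proof.* Let $\mathcal F_{Q,n}$ be generated by $a|_{B_{2^n\ell}(x_Q)}$ for $n\ge0$, and let $\mathcal F_{Q,-1}$ be trivial. Put
$$Y_Q^n=\mathbb E[Y_Q|\mathcal F_{Q,n}]-\mathbb E[Y_Q|\mathcal F_{Q,n-1}].$$
Replacing $a$ by the identity outside the ball shows that $Y_Q$ is within $Cm_Qe^{-c2^n}$ of an $\mathcal F_{Q,n}$-measurable variable. Thus $Y_Q^\circ=\sum_nY_Q^n$ and $\|Y_Q^n\|_\infty\lesssim m_Qe^{-c2^n}$. Also $\|Y_Q^n\|_{\psi_r}\le2\tau m_Q$. Since $\|Y\|_{\psi_s}\le\|Y\|_{\psi_r}^{r/s}\|Y\|_\infty^{1-r/s}$, we get
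$$\|Y_Q^n\|_{\psi_s}\lesssim w_n\tau^{r/s}m_Q,\qquad w_n=e^{-c'2^n}.$$
For each $n$, split the cubes into $O(2^{nd})$ classes within which the $Y_Q^n$ are independent. Estimate each class sum by the facts above. Since $\sum2^{nd}w_n<\infty$, the first claim follows from the triangle inequality. The second follows from convexity of $\Lambda$, giving each class a weight proportional to $w_n$. ∎

**Lemma 5.** There is $\gamma>0$ with the following properties.

(a) For $r\le R$, $\ \|\nabla w\|_{B_r}\lesssim(r/R)^\gamma\big(\|\nabla w\|_{B_{2R}}+R\|Lw\|_{B_{2R}}\big)$.

(b) If $z\in\Sigma$, $(z+L)w=0$ in a cube $2Q$, and $S\subset Q$, then $\int_S|w|_z^2\lesssim(|S|/|Q|)^\gamma\int_{2Q}|w|_z^2$.

*Proof.* Part (a) is Meyers' estimate followed by Hölder's inequality. For (b), take a ball $B_{2r}\subset2Q$ and let $m$ be the mean of $w$ on it. Test $(z+L)(w-m)=-zm$ with a squared cutoff times $\overline{w-m}$. With the Sobolev–Poincaré inequality this gives
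$$r^{-d}\int_{B_r}|w|_z^2\lesssim r^{-d-2}\int_{B_{2r}}|w-m|^2+|z||m|^2\lesssim\Big(r^{-d}\int_{B_{2r}}|w|_z^{\frac{2d}{d+2}}\Big)^{\frac{d+2}d}.$$
Gehring's lemma and Hölder's inequality finish the proof. ∎

## 3. Weak and strong bounds

For $\varepsilon\ge0$, consider the following statement, for all admissible ensembles and all unit vectors $e$:
$$\mathcal N_2(\nabla\phi(\ell^2))+\mathcal N_2(q(\ell^2))\lesssim\ell^\varepsilon\qquad(\ell\ge1). \tag{$H_\varepsilon$}$$
We use its consequences first with $\varepsilon>0$ and, once Theorem 1 is proved, with $\varepsilon=0$.

**Lemma 6.** $(H_\varepsilon)$ holds for every $\varepsilon>0$.

*Proof.* Let $F$ be $\ell^2\nabla u(\ell^2)$ or $\ell^2a\nabla u(\ell^2)$. By (L) and (2), Lemma 4 applies with
$$Y_Q=\int_Qf\cdot F,\qquad m_Q=\ell^{d/2}\|f\|_Q,\qquad\tau=C\ell^{-d/2+\varepsilon/2}.$$
Taking $s=2$ and $r$ close to $2$ gives $\mathcal N_2(F)\lesssim\ell^\varepsilon$. The same argument with $\ell=1$ and $\tau=C$ shows that
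$$\mathcal N_2(F)\lesssim1\quad\text{for every $1$-local field }F. \tag{7}$$
Now use $\phi(\ell^2)=\phi(1)+\int_1^{\ell^2}tu(t)\,dt/t$. ∎

**Lemma 7.** Assume $(H_\varepsilon)$ with $0\le\varepsilon\le\gamma/2$. For $\ell\ge1$,
$$\big\|\,\|(\ell u,\ell^2\nabla u,\ell^3\partial_tu)(\ell^2)\|_{B_\ell}\big\|_{\psi_2}\lesssim\ell^\varepsilon, \tag{8}$$
$$\big\|\,\|\nabla\phi-\nabla\phi(\ell^2)\|_{B_\ell}\big\|_{\psi_2}\lesssim\ell^\varepsilon. \tag{9}$$

*Proof.* Let $n(\ell)$ be the $\psi_2$ norm of $\|\ell u(\ell^2)\|_{B_\ell}$. By (L), it is bounded for $\ell\le1$. By (5), the other two components in (8) have norm at most $Cn(\ell/\sqrt2)$. For $0<\beta<1$, write at time $\ell^2$
$$u=(u-\varphi_{\beta\ell}*u)+\textstyle\sum_j\partial_j\varphi_{\beta\ell}*q_j(\ell^2)^\circ .$$
Estimate the first term by the gradient, and the second by $(H_\varepsilon)$ and Minkowski's inequality. This gives
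$$n(\ell)\le C\beta\,n(\ell/\sqrt2)+C\beta^{-1-d/2}\ell^\varepsilon.$$
Choosing $C\beta\le\frac12$ and iterating proves (8).

By Lemma 5(a) and (8), for $t\ge\ell^2$ the variable $\|t\nabla u(t)\|_{B_\ell}$ has $\psi_2$ norm at most $C(\ell/\sqrt t)^\gamma t^{\varepsilon/2}$. Integrating against $dt/t$ shows that $\nabla\phi(t)$ converges, with the bound (9). The limit is a stationary centred gradient, and its flux is divergence free because $u(t)\to0$. Hence the limit is $\nabla\phi$. ∎

## 4. The commutator of an arbitrary solution

For $Q\in\mathcal D_\ell$, define
$$[W]_Q=\|\nabla W\|_{3Q}+\ell\|LW\|_{3Q},\qquad\kappa_Q(f)=\sup_{[W]_Q\le1}\Big|\int_Qf\cdot b\nabla W\Big| .$$
The supremum can be computed over a countable dense set of boundary data and right-hand sides. So $\kappa_Q(f)$ is a measurable function of $a|_{3Q}$. Clearly $\kappa_Q(f)\le2\|f\|_Q$.

**Proposition 8.** Assume $(H_\varepsilon)$ with $0\le\varepsilon\le\gamma/2$, and let $0<\theta<1$. For deterministic $f$, all $\ell\ge1$ and all $p\ge1$,
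$$\|\kappa_Q(f)\|_p\lesssim\ell^{2\varepsilon}\big(p^{1/d}/\ell\big)^\theta\|f\|_Q ,$$
with a constant independent of $p$.

We use the standard commutator and two-scale identities (see [JO, Section 2]), with a mollification scale adapted to $p$.

*Proof.* By monotonicity in $p$, we may assume $p\ge2d/(1-\theta)$. Put $\delta=p^{1/d}/\ell$ and $H=\ell^\varepsilon$. We may assume $\delta\le1/100$, since otherwise the trivial bound suffices. Rescale space so that $Q$ has side $1$, and let $f$ be supported in $Q$ with $\|f\|=1$. Write $h_\delta=\varphi_\delta*h$, and sum over repeated indices.

*Step 1: random bounds.* Let $F$ range over the components of $\nabla\phi_i$ and $\tilde q_i=q_i-\bar ae_i$, where $i$ refers to the direction $e_i$. Include also the corresponding fields for the transpose $a^*$. These fields are centred. For deterministic $k$ supported in a set of diameter $O(1)$, and any $x$,
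$$\|\langle k,F\rangle\|_{2p}\lesssim H\delta^{d/2}\|k\|,\qquad\big\|\,\|F\|_{B_{3\delta}(x)}\big\|_{2p}\lesssim H\delta^{d/2}. \tag{10}$$
Indeed, $\sqrt p\,\ell^{-d/2}=\delta^{d/2}$. The first bound follows from $(H_\varepsilon)$ and (9) at the original scale $\ell$. The second follows from (L) and (9) at the original scale $p^{1/d}$.

Define
$$M=1+\delta^{-1-d/2}\sup_{x\in3Q}\sum_F\|(K_1*F,\varphi*F)\|_{B_\delta(x)} .$$
The part of $K_1$ inside $B_\delta$ has $L^1$ norm $O(\delta)$, and we use the second bound in (10) for it. The remaining part of $K_1$, and $\varphi$, have $L^2$ norm $O(\delta^{1-d/2}|\log\delta|^{1/2})$, and we use the first bound for them. Covering the supremum by $O(\delta^{-d})$ balls of radius $2\delta$ gives
$$\|M\|_{2p}\lesssim H\delta^{-d/(2p)}|\log\delta|^{1/2}. \tag{11}$$

Let $\Xi_i=b(e_i+\nabla\phi_i)=\tilde q_i-\bar a\nabla\phi_i$ and $k=(1-\Delta)^{-1/2}\varphi_\delta$. Put
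$$M'=\sum_i\|(f\cdot\Xi_i)_\delta\|_{H^{-1}(\mathbb R^d)}=\sum_i\|k*(f\cdot\Xi_i)\| .$$
Apply (10) to the test functions $k(x-\cdot)f$, then use Minkowski's inequality in $x$ and Plancherel's theorem:
$$\|M'\|_{2p}\lesssim H\delta^{d/2}\|k\|\lesssim H\delta|\log\delta|^{1/2}. \tag{12}$$

It now suffices to prove the deterministic estimate
$$\kappa_Q(f)\lesssim M^2\delta+MM'. \tag{13}$$
Indeed, (11)–(13) give $\|\kappa_Q(f)\|_p\lesssim H^2\delta^{1-d/p}|\log\delta|\lesssim H^2\delta^\theta$.

*Step 2: local potentials.* With $K^j$ the components of $K_1$, set
$$\hat\phi_i=K^j*\partial_j\phi_i,\qquad\hat\sigma_{i,jk}=K^k*\tilde q_{i,j}-K^j*\tilde q_{i,k},\qquad g_i=\varphi*\tilde q_i-a(\varphi*\nabla\phi_i).$$
Then $\hat\sigma_i$ is skew and $\nabla\hat\phi_i=\nabla\phi_i-\varphi*\nabla\phi_i$. Since $\nabla\cdot\tilde q_i=0$,
$$a(e_i+\nabla\hat\phi_i)=\bar ae_i+\nabla\cdot\hat\sigma_i+g_i, \tag{14}$$
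where $(\nabla\cdot\hat\sigma_i)_j=\partial_k\hat\sigma_{i,jk}$. Stars denote the same objects for $a^*$.

Let $\chi$ be any of $\hat\phi_i$, $\hat\sigma_i$, $g_i$, $\varphi*\nabla\phi_i$ or their starred versions. The definition of $M$ and Cauchy–Schwarz give, for $U\subset3Q$,
$$\|\chi h_\delta\|_U+\|(\chi h)_\delta\|_U\lesssim M\delta\|h\|_{U+B_\delta}. \tag{15}$$

*Step 3: an $H^2$ approximation.* Let $[W]_Q\le1$ and $\int_{3Q}W=0$. The starred version of (14) gives
$$e_i\cdot b\nabla W=-\nabla\cdot\big((\hat\phi_i^*a+\hat\sigma_i^*)\nabla W\big)-\hat\phi_i^*LW+g_i^*\cdot\nabla W .$$
By (15), $(b\nabla W)_\delta=\nabla\cdot F_1+F_0$ in $\frac52Q$, where $F_0$ and $F_1$ have $L^2(\frac52Q)$ norm $O(M\delta)$. Extend them by zero and put
$$w=(1+\bar L)^{-1}\nabla\cdot(\nabla\cdot F_1+F_0),\qquad\bar W=W_\delta-w .$$
Plancherel's theorem gives $\|w\|\lesssim M\delta$. Since $\bar LW=LW+\nabla\cdot b\nabla W$, we have $\bar L\bar W=(LW)_\delta+w$ in $\frac52Q$. Interior regularity for constant coefficients yields
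$$\|\bar W\|_{H^2(\frac94Q)}\lesssim M,\qquad\|W-\bar W\|_{2Q}\lesssim M\delta .$$

*Step 4: two-scale expansion.* Put $v=(\nabla\bar W)_\delta$ and $V=W-\bar W-\hat\phi_iv_i$. By (14) and skew symmetry, in $2Q$,
$$LV=LW-(LW)_\delta-w+\nabla\cdot\big(b(\nabla\bar W-v)+g_iv_i+(\hat\phi_ia-\hat\sigma_i)\nabla v_i\big).$$
The term $LW-(LW)_\delta$ has $H^{-1}(2Q)$ norm $O(\delta)$. Thus (15) and Step 3 give
$$\|LV\|_{H^{-1}(2Q)}+\|V\|_{2Q}\lesssim M^2\delta .$$
By Caccioppoli's inequality, $\|\nabla V\|_Q\lesssim M^2\delta$. Using (15) once more,
$$\|\nabla W-(e_i+\nabla\phi_i)v_i\|_Q\lesssim M^2\delta .$$
Finally, let $\zeta$ be a cutoff equal to $1$ on $2Q$ and supported in $\frac94Q$. Then
$$\Big|\int(f\cdot\Xi_i)v_i\Big|=\Big|\int(f\cdot\Xi_i)_\delta\,\zeta\partial_i\bar W\Big|\lesssim M'M .$$
The last two displays prove (13). ∎

## 5. The energy of all large scales

In this section and the next, $z\in\Sigma$ is fixed and $\ell\in\{1,2,4,\dots\}$. No constant depends on $z$. Define
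$$W_\ell=\phi_z-\int_0^{\ell^2}e^{-zt}u(t)\,dt\quad\text{if }|z|\ell^2\le1,\qquad W_\ell=0\quad\text{otherwise},$$
and $D_\ell=W_\ell-W_{2\ell}$. Put
$$h_\ell=\varphi_\ell*q(\ell^2)^\circ+K_\ell*u(\ell^2).$$
Then $\nabla\cdot h_\ell=u(\ell^2)$. Hence, for $|z|\ell^2\le1$,
$$(z+L)W_\ell=e^{-z\ell^2}u(\ell^2)=e^{-z\ell^2}\nabla\cdot h_\ell . \tag{16}$$
For $Q\in\mathcal D_\ell$, let
$$Z_Q=\big\|\big(\nabla D_\ell,\ \ell^{-1}D_\ell,\ \ell LD_\ell,\ \ell u(\ell^2),\ h_\ell\big)\big\|_{3Q}.$$

**Lemma 9.** The five fields in $Z_Q$ are $\ell$-local. For every $\varepsilon>0$ and every finite $\mathcal S\subset\mathcal D_\ell$,
$$\|Z_Q\|_{\psi_2}\lesssim\ell^\varepsilon,\qquad\Lambda\Big(c_\varepsilon\ell^{-\varepsilon}\sum_{Q\in\mathcal S}Z_Q^2\Big)\le\#\mathcal S. \tag{17}$$

*Proof.* Locality and the first bound follow from (L), $(H_\varepsilon)$ and (8) for the last two fields. They follow in the same way for the first three when $4|z|\ell^2\le1$, because then $D_\ell=\int_{\ell^2}^{4\ell^2}e^{-zt}u\,dt$.

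The only other nontrivial case is $\frac14<|z|\ell^2\le1$, where $D_\ell=W_\ell$. Here the $\psi_2$ bound follows from (16), (8), and (3) with $g_0=e^{-z\ell^2}u(\ell^2)$. Locality follows from (L), (16) and
$$\phi_z-W_\ell=e^{-z\ell^2}\phi(\ell^2)+z\int_0^{\ell^2}e^{-zt}\phi(t)\,dt. \tag{18}$$

For the second bound, apply Lemma 4 with
$$Y_Q=c\ell^{-\varepsilon}Z_Q^2,\qquad m_Q=c\ell^{d-\varepsilon},\qquad\tau=C\ell^{-d+\varepsilon/2},\qquad s=1.$$
For $r$ close to $1$, both $\tau^rm_Q$ and $\mathbb EY_Q$ are $O(c)$. Choose $c$ small. ∎

**Lemma 10.** Let $S$ be a union of $n$ cubes of $\mathcal D_\ell$, and let $J\ge2$ be dyadic. There is a union $S'$ of at most $C_dn$ cubes of $\mathcal D_{J\ell}$, depending only on $S$, $\ell$ and $J$, such that $(z+L)W=\nabla\cdot h$ implies
$$\int_S|W|_z^2\le CJ^{-d\gamma}\int_{S'}|W|_z^2+C\int_{S'}|h|^2 .$$
The constants $C$ and $C_d\ge1$ do not depend on $J$.

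*Proof.* Let $U$ be the union of all open balls $B$ with $|S\cap B|>J^{-d}|B|$. It is bounded and open, and it contains $S$ up to a null set. Let $S'$ be the union of the cubes of $\mathcal D_{J\ell}$ that meet $U$.

By Vitali's lemma, $U\subset\bigcup5B_i$ for a disjoint family of these balls, and $\sum|B_i|\le J^d|S|=n(J\ell)^d$. If $B_i$ has radius at most $J\ell$, then $5B_i$ lies within distance $6J\ell$ of $S$. This neighbourhood meets $O(n)$ cubes of $\mathcal D_{J\ell}$. Each of the other $5B_i$ meets $O(|B_i|/(J\ell)^d)$ such cubes. This proves the count.

Take a Whitney decomposition of $U$ into cubes $Q$. The cubes $2Q$ lie in $U$ and have bounded overlap. Each $Q$ lies in a ball of comparable size that meets $U^c$, so $|S\cap Q|\lesssim J^{-d}|Q|$.

On $2Q$, let $W'\in H_0^1(2Q)$ solve $(z+L)W'=\nabla\cdot h$. The energy estimate for $W'$, and Lemma 5(b) for $W-W'$, give
$$\int_{S\cap Q}|W|_z^2\lesssim J^{-d\gamma}\int_{2Q}|W|_z^2+\int_{2Q}|h|^2 .$$
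Sum over $Q$. ∎

Although $W_\ell$ is not $\ell$-local, its energies on different cubes obey the same exponential bound as in (17).

**Proposition 11.** For every $\varepsilon>0$ and every finite $\mathcal S\subset\mathcal D_\ell$,
$$\Lambda\Big(c_\varepsilon\ell^{-\varepsilon}\sum_{Q\in\mathcal S}[W_\ell]_Q^2\Big)\le\#\mathcal S .$$

*Proof.* It suffices to treat small $\varepsilon$. Let $n=\#\mathcal S$, $\ell_j=J^j\ell$ and $S_0=\bigcup_{\mathcal S}3Q$. Define $S_{j+1}=S_j'$ by Lemma 10. Thus $S_j$ consists of at most $3^dC_d^jn$ cubes of $\mathcal D_{\ell_j}$. Put $E_j=\int_{S_j}|W_{\ell_j}|_z^2$, which vanishes for large $j$.

Applying Lemma 10 to $W_{\ell_{j+1}}$, with (16), gives
$$E_j\le C_1J^{-d\gamma}E_{j+1}+T_j,\qquad T_j=2\int_{S_j}|W_{\ell_j}-W_{\ell_{j+1}}|_z^2+C\int_{S_{j+1}}|h_{\ell_{j+1}}|^2 .$$
Fix $J$ so that $C_1J^{-d\gamma}\le1/(4C_d)$. Then take $\varepsilon$ so small that $J^\varepsilon\le2$.

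The difference $W_{\ell_j}-W_{\ell_{j+1}}$ is a sum of $\log_2J$ fields $D_r$. Hence $T_j$ is at most a constant times a sum of variables $Z_Q^2$. This sum involves $1+\log_2J$ scales between $\ell_j$ and $J\ell_j$, with $O(C_d^jn)$ cubes at each scale. By (17) and convexity,
$$\Lambda(c\ell_j^{-\varepsilon}T_j)\le C_d^jn .$$
Iterating the recursion gives
$$\tfrac c2\ell^{-\varepsilon}E_0\le\sum_jw_j\,c\ell_j^{-\varepsilon}T_j,\qquad w_j=\tfrac12(2C_d)^{-j}.$$
Since $\sum w_j\le1$, we obtain $\Lambda(\frac c2\ell^{-\varepsilon}E_0)\le\sum w_jC_d^jn\le n$.

Finally, (16) gives $\sum_{\mathcal S}[W_\ell]_Q^2\lesssim E_0+\sum_{\mathcal S}Z_Q^2$. One more use of (17) and convexity finishes the proof. ∎

## 6. Proof of Theorem 1

Let $\Xi_z=b(e+\nabla\phi_z)$. We first show that
$$\mathcal N_2(\Xi_z)\lesssim1\qquad\text{uniformly in }z\in\Sigma. \tag{19}$$
Fix a real, compactly supported $f\in L^2$, of any size. We treat the real parts of all pairings; the imaginary parts are handled identically.

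*Step 1: a stopping rule.* Set $f_1=f$. For dyadic $\ell$, define recursively
$$\mathcal S_\ell=\{Q\in\mathcal D_\ell:\|f_\ell\|_Q^2>\ell\},\qquad g_\ell=f_\ell\mathbf 1_{\bigcup\mathcal S_\ell},\qquad f_{2\ell}=f_\ell-g_\ell .$$
These objects are deterministic, and $|f_\ell|\le|f|$. For $Q\in\mathcal D_\ell$,
$$\#\mathcal S_\ell\le\|f\|^2,\qquad\|f_{2\ell}\|_Q^2\le\ell,\qquad\|g_\ell\|_Q^2\le2^d\ell\quad\text{if }\ell\ge2. \tag{20}$$
The last inequality follows from the middle one at scale $\ell/2$. Telescoping gives the finite sum
$$\langle f,\Xi_z\rangle=X_0+\sum_\ell(X_\ell+X'_\ell),$$
where
$$X_0=\langle f,\Xi_z-b\nabla W_1\rangle,\qquad X_\ell=\langle f_{2\ell},b\nabla D_\ell\rangle,\qquad X'_\ell=\langle g_\ell,b\nabla W_\ell\rangle .$$
The field in $X_0$ is $1$-local, by (L) and (18). So (7) gives $\Lambda(X_0^\circ)\lesssim\|f\|^2$.

Put $\nu_\ell=c\ell^{1/4}$, with $c$ small. We claim that
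$$\Lambda(\nu_\ell X_\ell^\circ)+\Lambda\big(\nu_\ell(X'_\ell)^\circ\big)\lesssim\|f\|^2. \tag{21}$$
We use the following consequence of Lemma 6 and Proposition 8, valid because $\theta/d\le\frac12$:
$$\|\kappa_Q(g)\|_{\psi_2}\lesssim\ell^{-9/10}\|g\|_Q. \tag{22}$$

*Step 2: before stopping.* Let $Y_Q=\nu_\ell\int_Qf_{2\ell}\cdot b\nabla D_\ell$. Then $|Y_Q|\lesssim\nu_\ell\kappa_Q(f_{2\ell})Z_Q$. By (17) and (22),
$$\|Y_Q\|_{\psi_1}\lesssim\nu_\ell\ell^{-4/5}\|f_{2\ell}\|_Q .$$
Apply Lemma 4 with $m_Q=\nu_\ell\ell^{d/2}\|f_{2\ell}\|_Q$, $\tau=C\ell^{-d/2-4/5}$ and $s=1$. Choose $r<1$ so that $\tau^r\lesssim\ell^{-d/2-3/4}$. By (20),
$$\tau^rm_Q\lesssim c\,\ell^{-1/2}\|f_{2\ell}\|_Q\le c .$$
The smallness condition of Lemma 4 therefore holds, and $\Lambda(\nu_\ell X_\ell^\circ)\lesssim\|f\|^2$.

*Step 3: after stopping.* For $\ell\ge2$, Young's inequality gives
$$\nu_\ell|X'_\ell|\le c\sum_{Q\in\mathcal S_\ell}\Big(\ell^{3/4}\kappa_Q(g_\ell)^2+\ell^{-1/4}[W_\ell]_Q^2\Big).$$
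By (20) and (22),
$$\|\ell^{3/4}\kappa_Q(g_\ell)^2\|_{\psi_1}\lesssim\ell^{\frac34-\frac95+1}\le1 .$$
Each of these variables depends only on $a|_{3Q}$, so they split into $5^d$ classes of independent variables. The second sum is controlled by Proposition 11. For small $c$, convexity gives
$$\Lambda(\nu_\ell|X'_\ell|)\le\#\mathcal S_\ell\le\|f\|^2 .$$
For $\ell=1$, use $|X'_1|\le\|f\|^2+\sum_{\mathcal S_1}[W_1]_Q^2$ and Proposition 11 instead. Since $\Lambda(X^\circ)\le2\Lambda(|X|)$ by Jensen's inequality, (21) follows.

*Step 4: conclusion.* The sum of $\nu_\ell^{-1}$ over dyadic $\ell$ is finite. Convexity and (21) therefore give $\Lambda(c'\langle f,\Xi_z\rangle^\circ)\lesssim\|f\|^2$. This holds for every $f$, hence for all its real multiples, which proves (19).

Since $(z+\bar L)\phi_z=\nabla\cdot\Xi_z$,
$$\nabla\phi_z=\nabla(z+\bar L)^{-1}\nabla\cdot\Xi_z,\qquad a(e+\nabla\phi_z)=\Xi_z+\bar a(e+\nabla\phi_z).$$
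The multiplier is bounded uniformly in $z\in\Sigma$, so both fields have bounded $\mathcal N_2$ seminorm. In (4) with $k=0$, the measure $\frac1{2\pi i}e^\zeta d\zeta/\zeta$ has finite total variation and total mass $1$. Thus the bounds pass to $\nabla\phi(T)$ and $q(T)$ for finite $T$. The case $T=\infty$ follows from (9) and Fatou's lemma.

Finally, $\nabla\sigma_{jk}$ is the mean-square limit of $\nabla(z-\Delta)^{-1}(\partial_jq_k-\partial_kq_j)$ as $z\downarrow0$. Hence $\mathcal N_2(\nabla\sigma)\lesssim\mathcal N_2(q)$. ∎

**Proof of Corollary 3.** Put $\rho=2+|x|$ and
$$f=(K_\rho-K_1)(\cdot-x)-(K_\rho-K_1)-x\int_0^1\varphi_\rho(\cdot-\tau x)\,d\tau .$$
Then $\nabla\cdot f=\varphi(\cdot-x)-\varphi$ and $\|f\|^2\lesssim\log\rho$. Integration by parts and Theorem 1 give the first bound. The second follows by a union bound over $O(R^2)$ points. ∎

## 7. Proof of Theorem 2

### The upper bound

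The case $s=2$ follows from Theorem 1 and the boundedness of $P_\tau$. Let $s_0<s<2$, and note that $s_0\ge1$. Choose $r\in(s_0,s)$, and define $\theta\in(0,1)$ by $\frac1r=\frac12+\frac\theta d$.

Theorem 1 gives $(H_0)$, so Lemma 7 and Proposition 8 now hold with $\varepsilon=0$. For real $\ell\ge1$, put $W=\ell^2u(\ell^2)$ and $Y_Q=\int_Qf\cdot b\nabla W$. Then
$$\|Y_Q\|_p\le\|\kappa_Q(f)\|_{2p}\,\|[W]_Q\|_{2p}\lesssim p^{1/r}\ell^{-\theta}\|f\|_Q .$$
By (L), Lemma 4 applies with $m_Q=\ell^{d/2}\|f\|_Q$ and $\tau=C\ell^{-d/2-\theta}=C\ell^{-d/r}$. Since $\tau^{r/s}\lesssim\ell^{-d/s}$, it gives
$$\mathcal N_s\big(b\nabla u(t)\big)\lesssim t^{-1-\frac d2(\frac1s-\frac12)}\qquad(t\ge1). \tag{23}$$

Now $(\partial_t+\bar L)u=\nabla\cdot b\nabla u$ and $u(t)=\nabla\cdot q(t)$. Duhamel's formula yields
$$\mathcal R^{\rm field}_{t,T}=\int_t^TP_{T-t'}\,b\nabla u(t')\,dt',\qquad\mathcal R^{\rm flux}_{t,T}=\int_t^T(1+\bar aP_{T-t'})\,b\nabla u(t')\,dt' . \tag{24}$$
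Integrating (23) proves the bound for finite $T$, and Fatou's lemma gives $T=\infty$. The statement for $s\le s_0$ follows because $\mathcal N_s$ increases with $s$, and $\frac d2(\frac1{s_0}-\frac12)=\frac12$.

### The lower bound

Let $a=\frac12I$ on the union of the balls of radius $\frac12$ centred at the points of a unit Poisson process, and $a=I$ elsewhere. This ensemble is admissible. By isotropy, $\bar a=\bar\alpha I$, and we may take $e=e_1$. Keeping $\bar a$ fixed, regard $\mathcal R^{\rm flux}_{t,T}$ as a deterministic function of the coefficient field.

Consider $a_0=\alpha_0I$, with $\alpha_0=\frac12$ for $x_1<0$ and $\alpha_0=1$ for $x_1>0$. For this field,
$$u(t,x)=c_1t^{-1/2}\exp\Big(-\frac{x_1^2}{4\alpha_0(x)t}\Big)\qquad\text{with }c_1>0.$$
By (24), as $T\downarrow1$,
$$(T-1)^{-1}\mathcal R^{\rm flux}_{1,T}(a_0)\longrightarrow(\alpha_0-\bar\alpha)\nabla u(1)\ne0$$
in distributions. Gaussian convolution is injective. So there are $T_0>1$, a point $x_0$ and a unit vector $e'$ such that
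$$\Psi(a):=e'\cdot\big(G_1*\mathcal R^{\rm flux}_{1,T_0}(a)\big)(x_0)$$
does not vanish at $a_0$.

The functional $\Psi$ is a sum of pairings of $q(1)$ and $q(T_0)$ with Schwartz functions. It is continuous at $a_0$ under local convergence in measure. To see this, apply (3) to (6) with $a=a_0$, and use (4) and dominated convergence. Hence there is $A<\infty$ such that, for all large $\ell$,
$$|\Psi(a(\ell\,\cdot))|\ge c\qquad\text{whenever }a=a_0\text{ on }B_{A\ell}\cap\{|x_1|>1\}.$$

This event has probability at least $e^{-C\ell^d}$. Indeed, it suffices that $B_{A\ell+1}\cap\{x_1>0\}$ contain no Poisson point, and that each cube of $\mathcal D_{1/(4\sqrt d)}$ meeting $B_{A\ell}\cap\{x_1<0\}$ contain one.

By parabolic scaling,
$$X:=\Psi(a(\ell\,\cdot))=e'\cdot\big(G_\ell*\mathcal R^{\rm flux}_{\ell^2,T_0\ell^2}(a)\big)(\ell x_0).$$
Its mean is $e'\cdot\mathbb E[q(T_0\ell^2)-q(\ell^2)]$, which tends to zero by (9). Taking $p=\ell^d$ gives $\|X^\circ\|_p\ge c$ for large $\ell$, and therefore $\|X^\circ\|_{\psi_s}\ge c\ell^{-d/s}$. By stationarity,
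$$\mathcal G_s(\mathcal R^{\rm flux}_{\ell^2,T_0\ell^2})\ge c\,\ell^{\frac d2-\frac ds}.$$
With $t=\ell^2$, this is (b). ∎
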